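\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\bm{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title{Design-Based Confidence Intervals for School Effects\\
in Arbitrary Deferred Acceptance Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
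\maketitle

\begin{abstract}
School effects are often estimated from the lotteries that break ties in deferred acceptance.
The admission cutoffs that define the comparison come from the same lottery, and existing theory handles this dependence through large-market approximations.
This paper gives confidence intervals for average effects that are valid in finite samples for all preferences, priorities, capacities, and bounded potential outcomes, and that can be computed in randomized polynomial time.
Consider $n$ students, $m$ schools, preference lists of bounded length, and an effective sample size of order $n$.
We show that the minimax interval length for the overlap-weighted effect is $n^{-1/2}+m/n$, up to a logarithm in the second term, and that it vanishes if and only if $m=o(n)$.
Throughout that range, a vanishing adjustment of the weights permits root-$n$ normal inference.
In contrast, the coverage of the usual propensity score regression interval can tend to zero however slowly $m$ grows.
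\end{abstract}

\section{Introduction} \label{sec:introduction}

Many school districts allocate seats by the deferred acceptance (DA) algorithm of Gale and Shapley (1962) and break ties by lottery.
Since Abdulkadiro\u{g}lu, Angrist, Narita, and Pathak (2017, 2022), these lotteries have been a leading source of evidence on school quality.
In a typical study, the researcher reads the admission cutoffs from the realized match, converts them into propensity scores, and compares students who share a score.

This practice involves data-dependent selection.
The cutoffs decide which students are compared and how they are weighted, and they are themselves outcomes of the lottery.
Large-market theory deals with this by keeping the number of schools fixed and requiring the cutoffs to converge.
Yet DA can magnify one lottery draw into a change in almost every assignment, and a district may have hundreds of programs.
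To our knowledge, it has remained open whether the lottery alone supports informative inference on average effects in an arbitrary market, and how many schools such inference can tolerate.

This paper answers both questions for a fixed population with heterogeneous effects.
There are two obstacles.
First, the event that DA selects given cutoffs is defined by an algorithm with long rejection chains, and it is usually too rare to be reached by redrawing the lottery.
Second, assignments remain dependent given that event.
A student whose propensity score is one half may have no chance of treatment at all.

We overcome the first obstacle by holding fixed the lottery numbers of at most $m$ students, namely the first student on each waiting list.
A redraw for everyone else then reproduces these students and the observed enrollments under DA exactly when it reproduces the enrollments at the observed cutoffs.
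This gives the conditional distribution of the assignments in closed form.
It also shows that the expected relative entropy of this distribution with respect to independent assignment is of order $m$, up to a logarithm.
We overcome the second obstacle by revealing assignments one at a time and reducing the weight of any assignment that has become much less likely than its propensity score suggests.
The entropy bound limits the total reduction.

We obtain four results.
First, our intervals have finite-sample coverage conditional on the cutoffs in every market.
Second, with bounded lists and an effective sample size of order $n$, our estimator is asymptotically normal whenever $m=o(n)$, with the variance that independent assignment would give.
Its target is a convex average of individual effects whose weights approach the overlap weights.
Third, for the unadjusted overlap-weighted effect, we determine the minimax interval length up to a logarithm, and we show that the range $m=o(n)$ cannot be enlarged.
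Fourth, the usual regression can have a selection bias of order $\sqrt{m/n}$, which dominates its standard error as soon as $m\to\infty$.
The results are theoretical: the general algorithm approximates permanents and is slow despite being polynomial.

This paper contributes to the econometrics of centralized assignment.
The propensity scores are those of Abdulkadiro\u{g}lu et al.\ (2017), whose analysis rests on the continuum model of Azevedo and Leshno (2016).
The closest asymptotic theory is that of Chen (2021), who accounts for random cutoffs with i.i.d.\ students, a fixed set of schools, and cutoffs that converge at rate $n^{-1/2}$; see also Munro (2025).
We need none of these conditions.
De Chaisemartin and Behaghel (2020) remove a related selection effect from separate randomized waiting lists by dropping one applicant per list.
For general known designs, Borusyak and Hull (2023) give recentered estimators and randomization tests of constant effects, and Klosin and Roth (2026) give conservative variance estimators.
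Large-sample guarantees for general designs require limits on dependence, which DA need not obey (Example \ref{ex:bit}).

The proofs draw on several existing ideas.
Restricting attention to draws that reproduce the observed selection is the principle of selective randomization inference (Freidling, Zhao, and Gao, 2026), and Yanagi (2026) fixes the assignments of focal units so that a selection can be reconstructed.
Our Lemma \ref{lem:cycle} is the known description of student optimality by rotations or improvement cycles (Irving and Leather, 1986; Erdil and Ergin, 2008).
The use of relative entropy for conditioned product measures follows Csisz\'ar (1984).
Estimators built from sequential conditional probabilities go back to Raj (1956), and their martingale analysis is familiar from adaptive experiments (Hadad et al., 2021; Li and Zhao, 2026).

Section \ref{sec:setup} describes the model, and Section \ref{sec:roadmap} defines the target and shows how the usual regression fails.
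Section \ref{sec:first} derives the conditional distribution.
Section \ref{sec:second} constructs the intervals, and Section \ref{sec:optimal} gives the minimax bounds.
Proofs and computational details are in the appendices.

\section{Setup} \label{sec:setup}

\subsection{Finite market}

There are $n$ students $i\in[n]\coloneqq\{1,\dots,n\}$ and $m$ schools $s\in[m]$.
School $s$ has capacity $q_s\ge1$.
Option $0$ means remaining unassigned and has unlimited capacity.
Let $\mathcal S\coloneqq\{0,\dots,m\}$.
Each student submits a strictly ordered list of schools, with option $0$ ranked immediately after the last listed school.
Let $n_s$ be the number of students who list $s$.
Our bounds involve the quantity
\begin{equation} \label{eq:Lambda}
 \Lambda\coloneqq\sum_{s=1}^m\log(2n_s+1).
\end{equation}
We always have $\Lambda\le m\log(2n+1)$.
If lists have length at most $L$, Jensen's inequality gives $\Lambda\le m\log(1+2Ln/m)$.

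\subsection{Deferred acceptance design}

School $s$ ranks students by real numbers $R_{is}$, called \textit{ranks}, with smaller values preferred.
Write $R_i\coloneqq(R_{is}:s\in[m])$.
A profile of ranks is \textit{tie-free} if no two students have the same rank at any school.

\begin{assumption} \label{as:lottery}
The vectors $R_1,\dots,R_n$ are independent, have known distributions, and form a tie-free profile almost surely.
\end{assumption}

The leading case is \textit{single tie-breaking}: $R_{is}=\rho_{is}+U_i$, where the priority $\rho_{is}$ is a fixed integer and the $U_i$ are independent and uniform on $(0,1)$.
A lottery drawn as a random permutation takes this form once sorted uniform numbers are attached to its positions.
The assumption also covers school-specific lotteries and schools that rank by fixed, distinct test scores.

A matching gives each student a listed school or option $0$ and respects capacities.
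A student \textit{desires} a school if she prefers it to her assignment.
The matching is \textit{stable} if, whenever $i$ desires $s$, school $s$ is full and all its students have smaller ranks at $s$ than $i$.
DA returns the \textit{student-optimal} stable matching, which every student weakly prefers to every other stable matching (Gale and Shapley, 1962).
We denote it by $X=(X_i:i\in[n])$.

\subsection{Potential outcome framework}

Student $i$ has fixed potential outcomes $Y_i(s)$, $s\in\mathcal S$.
The researcher observes the market, the ranks, and $Y_i^{\mathrm{obs}}\coloneqq Y_i(X_i)$.
Only the ranks are random.

\begin{assumption} \label{as:bounded}
$|Y_i(s)|\le1$ for all $i$ and $s$.
\end{assumption}

Both assumptions are maintained throughout.
We compare a pre-specified set $\T\subset\mathcal S$, such as the charter schools, with its complement, and write $D_i\coloneqq\one\{X_i\in\T\}$.
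The next example shows that known and well-behaved treatment probabilities do not suffice for estimation.

\begin{example}[A market driven by one coin flip] \label{ex:bit}
Schools $\sA$ and $\sB$ have $k$ seats each, school $\sC$ has one, and $\T=\{\sA\}$.
There are $k$ students who list $(\sA,\sB)$, with priority $2$ at $\sA$ and $0$ at $\sB$.
Another $k$ students list $(\sB,\sA)$, with priority $1$ at $\sB$ and $0$ at $\sA$.
Two more students have equal priority at $\sC$.
One lists only $\sC$, and the other lists $(\sC,\sA)$ and has priority $1$ at $\sA$.
If the latter wins $\sC$, the first $2k$ students all receive their first choices.
Otherwise she starts a rejection chain that sends all of them to their second choices.
Each of these students is treated with probability $1/2$.
However, with probability $1/2$ none of their second-choice outcomes is observed, so their average effect cannot be estimated consistently.
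\end{example}

\section{Roadmap to Inference at the Realized Cutoffs} \label{sec:roadmap}

In view of Example \ref{ex:bit}, we follow applied work and define the target at the realized cutoffs.
If some student desires $s$ under $X$, let $H_s$ be the one with the smallest rank at $s$.
We call her the \textit{head} of $s$ and set $c_s\coloneqq R_{H_s,s}$.
If nobody desires $s$, it has no head and $c_s\coloneqq\infty$.
Let $\I$ be the set of students who are not the head of any school.

For a rank vector $r$, let $d_i(r;c)$ be the best school on $i$'s list with $r_s<c_s$, or $0$ if there is none.
By stability, each assigned student clears the cutoff of her school.
By the definition of $c$, no student clears the cutoff of a school that she desires.
Hence
\begin{equation} \label{eq:demand}
 X_i=d_i(R_i;c)\qquad\text{for all }i\in[n].
\end{equation}
With $R_i'$ an independent copy of $R_i$, the \textit{propensity scores} are
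\[
 p_{is}\coloneqq\Pr[d_i(R_i';c)=s\mid c],\qquad p_i\coloneqq\sum_{s\in\T}p_{is}.
\]
Under single tie-breaking, put $t_{is}\coloneqq\min\{1,(c_s-\rho_{is})_+\}$ and $t_{i0}\coloneqq1$.
For $s$ a listed school or $0$, we then have $p_{is}=(t_{is}-\max_{s'}t_{is'})_+$, where the maximum is over the schools that $i$ prefers to $s$ and is zero if there are none.
This is the formula of Abdulkadiro\u{g}lu et al.\ (2017), with each cutoff placed at the first rejected student instead of the last admitted one.

Define the effective sample size and the \textit{overlap-weighted effect} by
\begin{equation} \label{eq:tau}
 V\coloneqq\sum_{i\in\I}p_i(1-p_i),\qquad
 \tau\coloneqq\frac1V\sum_{i\in\I}\sum_{s\in\T}\sum_{t\notin\T}p_{is}p_{it}\,[Y_i(s)-Y_i(t)].
\end{equation}
If outcomes depend only on $D_i$, then $\tau$ averages individual effects with the familiar regression weights $p_i(1-p_i)$.
Here and below, an average with zero total weight is set to $0$, and its confidence interval is set to $[-2,2]$.

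The usual estimator $\hat\beta$ is the coefficient on $D_i$ in the least squares regression of $Y_i^{\mathrm{obs}}$ on $D_i$ and indicators for the values of $p_i$.

\begin{proposition} \label{prop:failure}
For all positive integers $J$ and $k$, there is a single tie-breaking market with $n=J(5k+2)$, $m=3J$, lists of length at most three, and no effect of assignment on any outcome, with the following property.
As $J,k\to\infty$ at any rates, $\Pr(V\ge n/10)\to1$ and
\[
 \sqrt{n/m}\;\hat\beta\to-\tfrac43\sqrt{5/(6\pi)}\qquad\text{in probability}.
\]
The heteroskedasticity-robust standard error is $O_p(n^{-1/2})$.
Thus the Wald interval at any fixed level covers $\tau=0$ with probability tending to zero.
\end{proposition}

In these markets the lottery at one school determines whether some of its applicants enter the comparison at all.
We account for such selection in two steps.
We first find the exact distribution of $X$ given the heads and their ranks, and we then build an estimator that is centered under this distribution.

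\section{First Step: Conditional Randomization Distribution} \label{sec:first}

\subsection{Reproducing the selection}

For any stable matching, define heads as in Section \ref{sec:roadmap}.
Its \textit{head graph} has an arrow from each school with a head to the option to which that head is assigned.

\begin{lemma} \label{lem:cycle}
A stable matching is student-optimal if and only if its head graph has no directed cycle.
\end{lemma}

Let the \textit{label} $K$ record, for each school, the identity of its head under $X$ if it has one, and its enrollment otherwise.
A school with a head is full, so $K$ determines all enrollments.
School $s$ has at most $n_s$ possible heads and $n_s+1$ possible enrollments, so $K$ takes at most $e^\Lambda$ values.
We condition on
\[
 G\coloneqq\bigl(K,\,(R_i:i\notin\I)\bigr).
\]
This determines $\I$, $c$, the propensity scores, $V$, and $\tau$.
By \eqref{eq:demand}, it also determines the assignments of the heads, and hence the counts $M_s\coloneqq|\{i\in\I:X_i=s\}|$.

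\begin{proposition} \label{prop:reproduce}
Let a tie-free profile $r$ produce $K$, $\I$, $c$, and $(M_s)$.
Let $r'$ be a tie-free profile with $r_i'=r_i$ for all $i\notin\I$.
Then DA applied to $r'$ produces the label $K$ if and only if
\begin{equation} \label{eq:counts}
 |\{i\in\I:d_i(r_i';c)=s\}|=M_s\qquad\text{for all }s\in\mathcal S.
\end{equation}
\end{proposition}

Thus the rejection chains need not be reconstructed, even when there are several stable matchings.
Let $\mathcal X$ be the set of $x\in\mathcal S^{\I}$ in which each $s$ occurs $M_s$ times.

\begin{theorem} \label{thm:law}
Let $Z\coloneqq\sum_{x\in\mathcal X}\prod_{i\in\I}p_{ix_i}$.
Almost surely, $Z>0$ and
\begin{equation} \label{eq:law}
 \Pr(X_\I=x\mid G)=\frac{\one\{x\in\mathcal X\}}{Z}\prod_{i\in\I}p_{ix_i}.
\end{equation}
Moreover, $\E[1/Z]\le e^\Lambda$, and therefore $\E[\log(1/Z)]\le\Lambda$.
\end{theorem}

Distribution \eqref{eq:law} is a multi-arm version of the rejective design of H\'ajek (1964).
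Its marginal probabilities can be far from the propensity scores.

\begin{example}[Four students and two schools] \label{ex:four}
Schools $\sA$ and $\sB$ have one seat each, $\T=\{\sA\}$, and there is single tie-breaking.
Students 1 and 2 list only $\sA$, student 3 lists $(\sA,\sB)$, and student 4 lists $(\sB,\sA)$.
Student 4 has priority $0$ at $\sA$, student 3 has priority $0$ at $\sB$, and all other priorities are $1$.
Let $u\coloneqq\min(U_1,U_2)$.
If $U_3<u$, then $X=(0,0,\sA,\sB)$.
Otherwise student 3 displaces student 4 from $\sB$, and $X=(0,0,\sB,\sA)$.
In both cases the head of $\sA$ is student 1 or 2, and $c_\sA=1+u$.
The other of these two students belongs to $\I$ and has propensity score $u\in(0,1)$, although neither is ever treated.
\end{example}

\subsection{Exact randomization tests}

Theorem \ref{thm:law} yields exact tests that need very little computation.
For each $i\in\I$, draw a fresh rank vector $R_i'$ and let $X_i'\coloneqq d_i(R_i';c)$.
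For distinct options $s$ and $t$, let stratum $\{s,t\}$ consist of the students with $\{X_i,X_i'\}=\{s,t\}$.

\begin{corollary} \label{cor:strata}
Condition on $G$, on the unordered pairs $\{X_i,X_i'\}$, and on the number of students in each stratum assigned by $X$ to each of its two options.
Then $X$ is completely randomized within strata, independently across strata.
\end{corollary}

Any test that is valid for stratified experiments can therefore be used.
However, there may be of order $m^2$ strata, and a stratum whose students all have the same assignment is uninformative.
Section \ref{sec:second} avoids this loss.

\begin{remark}
Theorem \ref{thm:law} does not involve the outcomes, so it also gives tests for peer effects by the focal-unit method of Aronow (2012) and Athey, Eckles, and Imbens (2018).
Choose $F\subset\I$ as a function of $G$.
If each outcome depends only on the student's own assignment, the outcomes in $F$ are fixed given $X_F$.
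Any statistic of $X$ and these outcomes can then be referred to \eqref{eq:law} with $X_F$ held fixed.
\end{remark}

\section{Second Step: Inference on Average Effects} \label{sec:second}

\subsection{Sequential estimator}

For $i\in\I$, let $\F_i$ be generated by $G$ and $(X_j:j\in\I,\,j<i)$.
Define
\[
 \pi_{is}\coloneqq\Pr(X_i=s\mid\F_i),\qquad
 \kappa_{is}\coloneqq\min(p_{is},2\pi_{is}),\qquad
 \kappa_i^1\coloneqq\sum_{s\in\T}\kappa_{is},\qquad
 \kappa_i^0\coloneqq\sum_{s\notin\T}\kappa_{is}.
\]
Thus $\kappa_{is}=p_{is}$ unless conditioning has more than halved the probability of $s$.
The \textit{adjusted effect} replaces $p$ by $\kappa$ in \eqref{eq:tau}:
\[
 V^*\coloneqq\sum_{i\in\I}\kappa_i^1\kappa_i^0,\qquad
 \tau^*\coloneqq\frac1{V^*}\sum_{i\in\I}\sum_{s\in\T}\sum_{t\notin\T}\kappa_{is}\kappa_{it}\,[Y_i(s)-Y_i(t)].
\]
Its weights are nonnegative and sum to one.
They depend on the assignments and on the fixed numbering of the students, but not on the outcomes.
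Let $\Delta\coloneqq V-V^*\ge0$ be the discarded weight, which the researcher can compute.
Since $\kappa_{is}\le p_{is}$, the normalized weights of $\tau$ and $\tau^*$ are within $\Delta/V$ in total variation.
In particular,
\begin{equation} \label{eq:close}
 |\tau^*-\tau|\le4\Delta/V.
\end{equation}

Our estimator is
\begin{equation} \label{eq:estimator}
 \hat\tau\coloneqq\frac S{V^*},\qquad S\coloneqq\sum_{i\in\I}\xi_i,\qquad
 \xi_i\coloneqq\frac{\kappa_{iX_i}}{\pi_{iX_i}}\bigl[\kappa_i^0D_i-\kappa_i^1(1-D_i)\bigr]Y_i^{\mathrm{obs}}.
\end{equation}
When $\pi_{is}=p_{is}$ for all $s$, the summand reduces to $(D_i-p_i)Y_i^{\mathrm{obs}}$.

\subsection{Finite-sample inference}

For $\alpha\in(0,1)$, put $\ell\coloneqq\log(2/\alpha)$ and $r_\alpha\coloneqq2\sqrt{V\ell}+2\ell/3$, and define
\[
 \mathrm{CI}^*\coloneqq\left[\frac{S-r_\alpha}{V^*},\frac{S+r_\alpha}{V^*}\right],\qquad
 \mathrm{CI}\coloneqq\left[\frac{S-r_\alpha-2\Delta}{V},\frac{S+r_\alpha+2\Delta}{V}\right].
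\]
The first main result holds without any condition on the market.

\begin{theorem} \label{thm:finite}
In every market,
\[
 \Pr\bigl(\tau^*\in\mathrm{CI}^*\text{ and }\tau\in\mathrm{CI}\bigm|G\bigr)\ge1-\alpha\quad\text{almost surely},
 \qquad\text{and}\qquad \E[\Delta]\le2\Lambda.
\]
\end{theorem}

Suppose that lists have bounded length, $V$ is of order $n$, and $m=o(n)$.
Then $\Lambda=o(n)$, so the adjustment changes the weights by $o_p(1)$ and $\mathrm{CI}^*$ has length $O_p(n^{-1/2})$.

\begin{proposition} \label{prop:compute}
Given the propensity scores and $\eta,\delta\in(0,1)$, a randomized algorithm computes $S$, $V^*$, and $\Delta$ to within $\eta$ with probability at least $1-\delta$.
Its running time is polynomial in the input size, $1/\eta$, and $\log(1/\delta)$.
\end{proposition}

Widening the intervals to allow for these errors gives conditional coverage at least $1-\alpha-\delta$.

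\begin{remark}
Under noncompliance, let $A_i(s)\in\{0,1\}$ indicate attendance in $\T$ after an offer of $s$, and let $\tau_A$ be \eqref{eq:tau} with $A$ in place of $Y$.
When $\tau_A\ne0$, the ratio $\tau/\tau_A$ is determined by $G$.
An Anderson--Rubin confidence set for it consists of all $b$ such that $\mathrm{CI}$, computed from the outcomes $(Y-bA)/(1+|b|)$, contains zero.
This set has conditional coverage at least $1-\alpha$, because Theorem \ref{thm:finite} is proved with $G$ fixed.
\end{remark}

\subsection{Normal approximation}

Let $\sigma^2$ be the variance that $\sum_{i\in\I}(D_i-p_i)Y_i^{\mathrm{obs}}$ would have, given $G$, if the students were assigned independently with probabilities $p_{is}$.
Let $\hat\sigma^2\coloneqq\sum_{i\in\I}\xi_i^2$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem} \label{thm:clt}
Consider any sequence of markets and outcomes such that $\Lambda/V\to0$ in probability and $\Pr(\sigma^2\ge\epsilon V>0)\to1$ for some $\epsilon>0$.
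Then $\Delta/V\to0$ in probability, and
\[
 \sup_{z\in\mathbb R}\left|\Pr\left[\frac{V^*(\hat\tau-\tau^*)}{\sigma}\le z\;\middle|\;G\right]-\Phi(z)\right|\to0\qquad\text{in probability}.
\]
The interval $\hat\tau\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma/V^*$ covers $\tau^*$ with conditional probability at least $1-\alpha-o_p(1)$.
If also $\Lambda^2/V\to0$ in probability, the same conclusions hold with $\tau$ in place of $\tau^*$.
\end{theorem}

The theorem does not require the cutoffs to converge or the propensity scores to stay away from zero.
It applies to the markets of Proposition \ref{prop:failure}.

\section{Minimax Length} \label{sec:optimal}

The interval $\mathrm{CI}$ for the unadjusted effect has an extra term that grows with the number of schools.
We now show that such a term is unavoidable.

Consider all single tie-breaking markets with $n$ students, at most $m$ schools, and lists of length at most $L$, together with all choices of $\T$ and of outcomes in $[-1,1]$.
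A possibly randomized interval $\mathcal C$, computed from the observed data, is \textit{valid} if $\Pr(\tau\in\mathcal C)\ge1-\alpha$ in all these cases.
Only unconditional coverage is required here.
A market may have no lottery variation at all, so we measure length on the event that the effective sample size is large:
\[
 \mathcal L(n,m,L)\coloneqq\inf_{\mathcal C\text{ valid}}\ \sup\ \E\bigl[\,|\mathcal C|\,\one\{V\ge n/10\}\bigr].
\]
The supremum is over the same cases.

\begin{theorem} \label{thm:minimax}
Fix $\alpha\in(0,0.1]$.
There are constants $C_1,C_2,n_0>0$, depending at most on $\alpha$, such that for all $n\ge n_0$, $1\le m\le n$, and $L\ge2$,
\[
 C_1\left(\frac1{\sqrt n}+\frac mn\right)\le\mathcal L(n,m,L)\le
 C_2\left(\frac1{\sqrt n}+\frac mn\log\Bigl(1+\frac{2Ln}m\Bigr)\right).
\]
The interval $\mathrm{CI}$ attains the upper bound.
\end{theorem}

For fixed $L$, it follows that $\mathcal L\to0$ if and only if $m=o(n)$.
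The length is of order $n^{-1/2}$ if $m\log n=O(\sqrt n)$, and of larger order if $m/\sqrt n\to\infty$.
The latter fact explains why root-$n$ inference with more schools requires adjusting the weights.
We do not know whether the logarithm in the upper bound is necessary.

\section*{References}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abdulkadiro\u{g}lu, A., Angrist, J. D., Narita, Y., and Pathak, P. A. (2017). Research design meets market design: Using centralized assignment for impact evaluation. \textit{Econometrica}, 85, 1373--1432.

Abdulkadiro\u{g}lu, A., Angrist, J. D., Narita, Y., and Pathak, P. A. (2022). Breaking ties: Regression discontinuity design meets market design. \textit{Econometrica}, 90, 117--151.

Aronow, P. M. (2012). A general method for detecting interference between units in randomized experiments. \textit{Sociological Methods \& Research}, 41, 3--16.

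Athey, S., Eckles, D., and Imbens, G. W. (2018). Exact $p$-values for network interference. \textit{Journal of the American Statistical Association}, 113, 230--240.

Azevedo, E. M. and Leshno, J. D. (2016). A supply and demand framework for two-sided matching markets. \textit{Journal of Political Economy}, 124, 1235--1268.

Borusyak, K. and Hull, P. (2023). Nonrandom exposure to exogenous shocks. \textit{Econometrica}, 91, 2155--2185.

Boucheron, S., Lugosi, G., and Massart, P. (2013). \textit{Concentration Inequalities}. Oxford University Press.

Chen, J. (2021). Nonparametric treatment effect identification in school choice. arXiv:2112.03872.

Csisz\'ar, I. (1984). Sanov property, generalized $I$-projection and a conditional limit theorem. \textit{Annals of Probability}, 12, 768--793.

de Chaisemartin, C. and Behaghel, L. (2020). Estimating the effect of treatments allocated by randomized waiting lists. \textit{Econometrica}, 88, 1453--1477.

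Erdil, A. and Ergin, H. (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \textit{American Economic Review}, 98, 669--689.

Freidling, T., Zhao, Q., and Gao, Z. (2026). Selective randomization inference for adaptive experiments. arXiv:2405.07026.

Gale, D. and Shapley, L. S. (1962). College admissions and the stability of marriage. \textit{American Mathematical Monthly}, 69, 9--15.

Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S., and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \textit{Proceedings of the National Academy of Sciences}, 118(15).

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \textit{Annals of Mathematical Statistics}, 35, 1491--1523.

Hall, P. and Heyde, C. C. (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press.

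Irving, R. W. and Leather, P. (1986). The complexity of counting stable marriages. \textit{SIAM Journal on Computing}, 15, 655--667.

Jerrum, M., Sinclair, A., and Vigoda, E. (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \textit{Journal of the ACM}, 51, 671--697.

Klosin, S. and Roth, J. (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.

Li, X. and Zhao, A. (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.

Munro, E. (2025). Causal inference under interference through designed markets. arXiv:2504.07217.

Raj, D. (1956). Some estimators in sampling with varying probabilities without replacement. \textit{Journal of the American Statistical Association}, 51, 269--284.

Yanagi, T. (2026). Selective randomization inference for interference. arXiv preprint.

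\endgroup

\appendix

\section{Proofs} \label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:failure}}

The market consists of $J$ disjoint copies of the following one.
Schools $\sA,\sB,\sC$ have capacities $2k$, $k+1$, $k+1$, and $\T$ consists of all copies of $\sA$ and $\sB$.
The students are as follows.
\begin{center}
\begin{tabular}{ccllr}
Type & Number & List & Priorities, in list order & Outcome at every option\\ \hline
1 & $2k$ & $(\sA,\sB,\sC)$ & $(0,2,0)$ & $1$\\
2 & $2k$ & $(\sA)$ & $(0)$ & $-1$\\
3 & $k+1$ & $(\sC,\sB)$ & $(1,0)$ & $0$\\
4 & $1$ & $(\sB)$ & $(1)$ & $0$
\end{tabular}
\end{center}
School $\sA$ admits half of its $4k$ applicants by lottery.
Let $Q$ be the number of type 1 students that it rejects, which is also the number of type 2 students that it admits.

If $Q\le k$, neither $\sB$ nor $\sC$ rejects anyone.
The propensity scores of the four types are then $1$, $c_\sA$, $0$, and $1$.

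If $Q>k$, all type 3 students end up at $\sB$.
Suppose otherwise.
Since $\sB$ never rejects them, one of them is at $\sC$, and stability implies that no type 1 student is unassigned.
Types 1 and 3 then fill all $2k+2$ seats of $\sB$ and $\sC$, with a type 1 student at $\sB$.
The type 4 student is unassigned and outranks her at $\sB$, which contradicts stability.
Hence type 3 fills $\sB$, the type 4 student is its head, and $c_\sB<2$.
Types 1 and 2 therefore share the score $c_\sA$.
The type 3 students are all treated, and their common score is either $1$ or one minus the smallest of their lottery numbers.
The score of the type 4 student is her own lottery number.

The interior score values just listed are almost surely distinct, within and across copies.
Thus $D_i$ varies only within the $J$ cells that have a score $c_\sA$.
Let $\tilde D_i$ be $D_i$ minus its cell mean, so that $\hat\beta=\sum_i\tilde D_iY_i^{\mathrm{obs}}/\sum_i\tilde D_i^2$.
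One copy contributes $-2(Q-k)_+$ to the numerator.
It contributes $k$ to the denominator if $Q>k$, and $Q(2k-Q)/(2k)$ otherwise.

The variable $Q$ is hypergeometric with mean $k$ and variance $k^2/(4k-1)$, and $(Q-k)/\sqrt k$ converges in distribution to $N(0,1/4)$.
Its second moments are bounded, so $\E(Q-k)_+/\sqrt k\to(8\pi)^{-1/2}$.
Chebyshev's inequality over the independent copies gives
\[
 \frac{\sum_i\tilde D_iY_i^{\mathrm{obs}}}{J\sqrt k}\to-\frac1{\sqrt{2\pi}},\qquad
 \frac{\sum_i\tilde D_i^2}{Jk}\to\frac34\qquad\text{in probability}.
\]
Since $n/m\sim5k/3$, the limit of $\sqrt{n/m}\,\hat\beta$ follows.
The regression residuals are bounded by $2+|\hat\beta|$, so the squared robust standard error is at most $(2+|\hat\beta|)^2/\sum_i\tilde D_i^2=O_p(1/n)$.

Finally, $c_\sA\to1/2$ in probability in each copy.
The contribution of its types 1 and 2 to $V/k$ is therefore bounded, with mean tending to $3/4$.
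The total contribution of these types to $V/n$ tends to $3/20>1/10$.
\qed

\subsection{Proof of Lemma \ref{lem:cycle}}

Let $\mu$ be stable, and suppose that its head graph has a cycle.
The heads of the schools on the cycle are assigned to distinct schools, so they are distinct students.
Move the head of each school on the cycle to that school.
Enrollments do not change, the moved students are better off, and nobody is worse off.
A student who now desires a school $s$ also desired it before.
If $s$ is on the cycle, she is not its former head, so her rank is larger than that of the student who entered $s$.
The new matching is therefore stable, and $\mu$ is not student-optimal.

Conversely, suppose that the student-optimal matching $\nu$ differs from $\mu$.
Let $W\coloneqq\{i:\nu_i\ne\mu_i\}$ and $O\coloneqq\{\nu_i:i\in W\}$.
Under $\mu$, each $i\in W$ desires $\nu_i$, so every member of $O$ is a full school with a head.
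In passing from $\mu$ to $\nu$, each of these schools loses at least as many students as it gains.
Together they gain $|W|$ students, and hence $\mu_i\in O$ for every $i\in W$.

Take $s\in O$ and $i\in W$ with $\nu_i=s$.
If the head of $s$ under $\mu$ were outside $W$, she would still desire $s$ under $\nu$ and would outrank $i$ there.
This contradicts the stability of $\nu$.
So she belongs to $W$, and the arrow from $s$ ends in $O$.
Since $O$ is finite and nonempty, it contains a cycle.
\qed

\subsection{Proof of Proposition \ref{prop:reproduce}}

If $r'$ produces the label $K$, it produces the same heads and enrollments as $r$.
The heads have the same ranks, so the cutoffs are also the same.
Then \eqref{eq:counts} follows from \eqref{eq:demand}.

Conversely, assume \eqref{eq:counts} and put $\mu_i\coloneqq d_i(r_i';c)$ for all $i$.
By \eqref{eq:demand}, the original heads keep their assignments.
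Hence $\mu$ has the original enrollments and is a matching.
If $i$ desires $s$ under $\mu$, then $r_{is}'\ge c_s$.
Thus $c_s$ is finite, $s$ is full, and all its students have ranks below $c_s$.
This shows that $\mu$ is stable and that a school with $c_s=\infty$ has no head under $\mu$.

If $c_s<\infty$, then $H_s$ still desires $s$ and has rank $c_s$, so she is still its head.
The head graph of $\mu$ therefore equals the original head graph.
By Lemma \ref{lem:cycle} applied to $r$, this graph has no cycle.
By the same lemma applied to $r'$, the matching $\mu$ is the output of DA.
Its label is $K$.
\qed

\subsection{Proofs of Theorem \ref{thm:law} and Corollary \ref{cor:strata}}

Fix a label $k$.
It splits a profile into the ranks $u$ of the heads and the ranks $v$ of the other students.
Let $P_1$ and $P_2$ be the unconditional laws of these two independent parts.
Let $\mathcal U_k$ be the set of $u$ for which some real tie-free profile $(u,v)$ has label $k$.
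Membership depends only on how $u$ orders the heads at each school, so $\mathcal U_k$ is measurable.

For $u\in\mathcal U_k$, the pair $(k,u)$ determines $c$ and $(M_s)$.
Let $\mathcal V_{k,u}$ be the set of $v$ satisfying \eqref{eq:counts}.
By Proposition \ref{prop:reproduce}, a tie-free profile $(u,v)$ has label $k$ exactly when $u\in\mathcal U_k$ and $v\in\mathcal V_{k,u}$.
For every measurable $f\ge0$, it follows that
\begin{equation} \label{eq:fubini}
 \E\bigl[\one\{K=k\}f(R)\bigr]=\int_{\mathcal U_k}\int_{\mathcal V_{k,u}}f(u,v)\,P_2(dv)\,P_1(du).
\end{equation}
Thus $P_2(\mathcal V_{k,u})>0$ for almost every value $(k,u)$ of $G$, and given that value, $v$ has law $P_2(\cdot\mid\mathcal V_{k,u})$.
Under $P_2$, the variables $d_i(v_i;c)$ are independent with probabilities $p_{is}$.
Hence $P_2(\mathcal V_{k,u})=Z$, and \eqref{eq:law} follows from \eqref{eq:demand}.

Taking $f=1/P_2(\mathcal V_{k,u})$ in \eqref{eq:fubini} wherever the denominator is positive gives $\E[\one\{K=k\}/Z]\le P_1(\mathcal U_k)\le1$.
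Summing over labels gives $\E[1/Z]\le e^\Lambda$, and Jensen's inequality gives the bound on the logarithm.

For the corollary, the probability of $(X_\I,X_\I')=(x,x')$ given $G$ is proportional to $\one\{x\in\mathcal X\}\prod_ip_{ix_i}p_{ix_i'}$.
The product is determined by the unordered pairs.
The indicator is determined by the unordered pairs and the counts within strata.
Given these, all compatible assignments are equally likely.
\qed

\subsection{Proof of Theorem \ref{thm:finite}}

Write $w_i\coloneqq p_i(1-p_i)$ and $\theta_i\coloneqq\E[\xi_i\mid\F_i]$.
Since $\kappa_{is}=0$ whenever $\pi_{is}=0$,
\[
 \theta_i=\kappa_i^0\sum_{s\in\T}\kappa_{is}Y_i(s)-\kappa_i^1\sum_{t\notin\T}\kappa_{it}Y_i(t)
 =\sum_{s\in\T}\sum_{t\notin\T}\kappa_{is}\kappa_{it}[Y_i(s)-Y_i(t)].
\]
Let $\theta_i^\circ$ be the same double sum with $p$ in place of $\kappa$.
Then
\begin{equation} \label{eq:means}
 \sum_i\theta_i=V^*\tau^*,\qquad\sum_i\theta_i^\circ=V\tau,\qquad
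 |\theta_i-\theta_i^\circ|\le2(w_i-\kappa_i^1\kappa_i^0).
\end{equation}
From $\kappa_{is}\le2\pi_{is}$ and $\kappa_i^1+\kappa_i^0\le1$, we obtain
\begin{equation} \label{eq:moments}
 |\xi_i|\le2,\qquad
 \E[\xi_i^2\mid\F_i]\le2\bigl[\kappa_i^1(\kappa_i^0)^2+\kappa_i^0(\kappa_i^1)^2\bigr]\le2w_i.
\end{equation}

\paragraph{Coverage.}
Let $0<\lambda<3/2$.
Expanding the exponential and using \eqref{eq:moments} and $j!\ge2\cdot3^{j-2}$ for $j\ge2$ gives
\[
 \E[e^{\pm\lambda\xi_i}\mid\F_i]\le1\pm\lambda\theta_i+\frac{w_i\lambda^2}{1-2\lambda/3}
 \le\exp\left(\pm\lambda\theta_i+\frac{w_i\lambda^2}{1-2\lambda/3}\right).
\]
Each $w_i$ is determined by $G$, so iteration yields
\[
 \log\E\bigl[e^{\pm\lambda(S-V^*\tau^*)}\bigm|G\bigr]\le\frac{V\lambda^2}{1-2\lambda/3}.
\]
A variable whose log moment generating function is at most $v\lambda^2/[2(1-b\lambda)]$ on $(0,1/b)$ exceeds $\sqrt{2v\ell}+b\ell$ with probability at most $e^{-\ell}$ (Boucheron, Lugosi, and Massart, 2013, Section 2.4).
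With $v=2V$ and $b=2/3$, we get $|S-V^*\tau^*|\le r_\alpha$ with conditional probability at least $1-\alpha$.
By \eqref{eq:means}, $|V^*\tau^*-V\tau|\le2\Delta$, so both intervals cover on this event.

\paragraph{Discarded weight.}
Let $h_i^2\coloneqq\sum_s(\sqrt{p_{is}}-\sqrt{\pi_{is}})^2$ and $b_i\coloneqq\sum_s(p_{is}-\kappa_{is})$.
For $p,\pi\ge0$,
\[
 2(\sqrt p-\sqrt\pi)^2-(p-2\pi)=(\sqrt p-2\sqrt\pi)^2\ge0.
\]
Since $p_{is}-\kappa_{is}=(p_{is}-2\pi_{is})_+$, it follows that
\begin{equation} \label{eq:loss}
 w_i-\kappa_i^1\kappa_i^0\le(p_i-\kappa_i^1)+(1-p_i-\kappa_i^0)=b_i\le2h_i^2.
\end{equation}
The inequality $\log x\ge2(1-x^{-1/2})$ gives $h_i^2\le\sum_s\pi_{is}\log(\pi_{is}/p_{is})$.
By \eqref{eq:law}, $\prod_{i\in\I}(\pi_{iX_i}/p_{iX_i})=1/Z$ almost surely.
Hence
\begin{equation} \label{eq:entropy}
 \E\Bigl[\sum_ih_i^2\Bigm|G\Bigr]\le\E\Bigl[\sum_i\log\frac{\pi_{iX_i}}{p_{iX_i}}\Bigm|G\Bigr]=\log(1/Z).
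\end{equation}
Combining \eqref{eq:loss}, \eqref{eq:entropy}, and Theorem \ref{thm:law} gives $\E[\Delta]\le2\Lambda$.
\qed

\subsection{Proof of Theorem \ref{thm:clt}}

We first compare the sum of the conditional variances with $\sigma^2$.
For $p,\pi\ge0$ and $\kappa=\min(p,2\pi)$, with $\kappa/\sqrt\pi\coloneqq0$ when $\pi=0$, we have
\begin{equation} \label{eq:root}
 |\kappa/\sqrt\pi-\sqrt p|\le\sqrt2\,|\sqrt p-\sqrt\pi|.
\end{equation}
This is trivial if $p=0$.
If $\pi\ge p/2>0$, the left side equals $\sqrt{p/\pi}\,|\sqrt p-\sqrt\pi|$, and the claim follows.
If $\pi<p/2$, the claim reads $|2x-1|\le\sqrt2(1-x)$ for $x=\sqrt{\pi/p}\in[0,1/\sqrt2]$.
It holds at both endpoints and hence, by convexity, between them.

Fix $i$.
Let $(a_s,a_s^\circ)$ equal $(\kappa_i^0,1-p_i)$ for $s\in\T$ and $(-\kappa_i^1,-p_i)$ otherwise.
Define vectors $y$ and $y^\circ$ by
\[
 y_s\coloneqq\frac{\kappa_{is}}{\sqrt{\pi_{is}}}\,a_sY_i(s),\qquad
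 y_s^\circ\coloneqq\sqrt{p_{is}}\,a_s^\circ Y_i(s).
\]
Then $\Var(\xi_i\mid\F_i)=\|y\|^2-\theta_i^2$, while student $i$ contributes $\|y^\circ\|^2-(\theta_i^\circ)^2$ to $\sigma^2$.
We have $|a_s|\le1$ and $|a_s-a_s^\circ|\le b_i\le\min(1,2h_i^2)\le\sqrt2h_i$.
Together with \eqref{eq:root}, this gives $\|y-y^\circ\|\le2\sqrt2h_i$.
Since $\|y\|^2\le2w_i$ and $\|y^\circ\|^2\le w_i$, we obtain $\bigl|\|y\|^2-\|y^\circ\|^2\bigr|\le7h_i\sqrt{w_i}$.
Also $|\theta_i|,|\theta_i^\circ|\le2w_i\le1/2$, so \eqref{eq:means} and \eqref{eq:loss} give $|\theta_i^2-(\theta_i^\circ)^2|\le4h_i^2$.
By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:variance}
 \Bigl|\sum_i\Var(\xi_i\mid\F_i)-\sigma^2\Bigr|\le7\Bigl(V\sum_ih_i^2\Bigr)^{1/2}+4\sum_ih_i^2.
\end{equation}

Whenever $V>0$, some school is listed and $\Lambda\ge\log3$.
The assumptions therefore imply $V\to\infty$ in probability.
By Theorem \ref{thm:law} and Markov's inequality, $\log(1/Z)=O_p(\Lambda)=o_p(V)$.
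Index the sequence of markets by $j$.
We can choose $\delta_j\to0$ such that, with probability tending to one, $G$ satisfies
\begin{equation} \label{eq:good}
 \log(1/Z)\le\delta_jV,\qquad V\ge1/\delta_j,\qquad\sigma^2\ge\epsilon V.
\end{equation}

Take any sequence of values of $G$ satisfying \eqref{eq:good}, and work under the corresponding laws \eqref{eq:law}.
By \eqref{eq:entropy}, $\sum_ih_i^2=o_p(V)$.
Thus $\Delta=o_p(V)$ by \eqref{eq:loss}, and $\sigma^{-2}\sum_i\Var(\xi_i\mid\F_i)\to1$ in probability by \eqref{eq:variance}.
The martingale differences $(\xi_i-\theta_i)/\sigma$ are bounded by $3/\sigma\to0$.
The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1, with constant limiting variance) states that these last two facts imply a standard normal limit for their sum.
This sum is $V^*(\hat\tau-\tau^*)/\sigma$.
The convergence is uniform in $z$ because $\Phi$ is continuous.

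By \eqref{eq:moments}, the martingale sum $\sum_i(\xi_i^2-\E[\xi_i^2\mid\F_i])$ has variance at most $8V$.
Hence
\[
 \hat\sigma^2\ge\sum_i\Var(\xi_i\mid\F_i)-o_p(V)=\sigma^2(1-o_p(1)),
\]
which gives asymptotic coverage at least $1-\alpha$.
The sequence of values of $G$ was arbitrary, so these conclusions hold uniformly over \eqref{eq:good}.
This proves the assertions about $\tau^*$.

If $\Lambda^2/V\to0$ in probability, we may add the requirement $\log(1/Z)\le\delta_j\sqrt V$ to \eqref{eq:good}.
Then \eqref{eq:close}, \eqref{eq:loss}, and \eqref{eq:entropy} give $V^*|\tau^*-\tau|/\sigma\le4\Delta/\sigma=o_p(1)$.
\qed

\subsection{Proof of Theorem \ref{thm:minimax}}

\paragraph{Upper bound.}
By Theorem \ref{thm:finite}, $\mathrm{CI}$ is valid and
\[
 \E\bigl[|\mathrm{CI}|\,\one\{V\ge n/10\}\bigr]\le4\sqrt{\frac{10\ell}n}+\frac{40\ell}{3n}+\frac{80\Lambda}n.
\]
It remains to use the bound following \eqref{eq:Lambda}, which is increasing in $m$.

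\paragraph{Lower bound of order $n^{-1/2}$.}
Let all students list a single school, which is treated and has capacity $q=\lfloor n/2\rfloor$ and equal priorities.
The cutoff tends to $1/2$ in probability, so $V=(n-1)c_1(1-c_1)\ge n/10$ with probability tending to one.
Set $Y_i(1)=0$, and draw the $Y_i(0)$ as independent uniform signs.
Then $\tau=-(n-1)^{-1}\sum_{i\in\I}Y_i(0)$.

Given the data, the signs of the $q$ admitted students remain independent and uniform.
Their sum lies on a lattice of spacing two and has atoms of mass at most $q^{-1/2}$.
An interval of length at most $\sqrt q/(n-1)$ thus contains $\tau$ with conditional probability at most $1/2+q^{-1/2}$.
A valid interval has coverage at least $0.9$, so it exceeds this length with probability at least $0.4-q^{-1/2}$.
The supremum over outcomes is at least the average over signs.
Hence $\mathcal L\ge(0.4-o(1))\sqrt q/(n-1)$.

\paragraph{Lower bound of order $m/n$.}
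For $m\le2$, this follows from the preceding bound.
Let $m\ge3$ and $n\ge8$, and put $J\coloneqq\min\{\lfloor(m-1)/2\rfloor,\lfloor n/8\rfloor\}$, so that $J\ge m/16$.
Take $J$ disjoint copies of Example \ref{ex:four}.
Let the remaining $n-4J\ge n/2$ students list only one further treated school, with equal priorities and capacity $\lfloor(n-4J)/2\rfloor$.
This school alone ensures that $\Pr(V\ge n/10)\to1$ uniformly in $m$.

For $\varsigma\in\{-1,1\}$, set $Y_1(\sA)=Y_2(\sA)=\varsigma$ in each copy, and set every other potential outcome to zero.
Students 1 and 2 are never assigned to $\sA$, so the data do not depend on $\varsigma$.
By Example \ref{ex:four},
\[
 \tau=\varsigma W/V,\qquad W\coloneqq\sum_{j=1}^Ju_j(1-u_j),
\]
where each $u_j$ is the minimum of two independent uniform variables.
With probability at least $1-2\alpha\ge0.8$, a valid interval contains both $W/V$ and $-W/V$.
Since $V\le n/4$, its length is then at least $8W/n$.

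We have $\E[W]=J/6$ and $W\le J/4$.
Markov's inequality applied to $J/4-W$ gives $\Pr(W\ge J/12)\ge1/2$.
With probability at least $0.3-o(1)$, therefore, $V\ge n/10$ and the length is at least $2J/(3n)\ge m/(24n)$.
Averaging the two lower bounds completes the proof.
\qed

\section{Computational Details} \label{sec:computation}

This appendix proves Proposition \ref{prop:compute}.
We use the following theorem of Jerrum, Sinclair, and Vigoda (2004).
Given a square matrix with nonnegative rational entries and $\varepsilon,\delta\in(0,1)$, a randomized algorithm approximates its permanent within a factor $e^{\pm\varepsilon}$ with probability at least $1-\delta$, in time polynomial in the input size, $1/\varepsilon$, and $\log(1/\delta)$.
Real entries may first be rounded, because multiplying each entry by a factor within $e^{\pm\varepsilon/n}$ changes a permanent of order at most $n$ by a factor within $e^{\pm\varepsilon}$.

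For $i\in\I$, let $M_s^{(i)}\coloneqq M_s-|\{j\in\I:j<i,\,X_j=s\}|$ be the number of places remaining at $s$.
Form a square matrix $P^{(i)}$ with a row for each $j\in\I$ with $j\ge i$, and with $M_s^{(i)}$ identical columns $(p_{js})_j$ for each $s\in\mathcal S$.
Every way of completing the assignment corresponds to $\prod_sM_s^{(i)}!$ terms of the permanent.
Therefore \eqref{eq:law} gives
\[
 \pi_{is}=M_s^{(i)}\,p_{is}\,\frac{\per P^{(i,s)}}{\per P^{(i)}},
\]
where $P^{(i,s)}$ is obtained by deleting row $i$ and one column for $s$.
Here $\pi_{is}=0$ if $M_s^{(i)}=0$, and the empty matrix has permanent one.

At most $n(m+2)$ permanents are needed.
Approximate each within a factor $e^{\pm\varepsilon/2}$, with failure probability $\delta/[n(m+2)]$.
With probability at least $1-\delta$, every $\pi_{is}$ is then obtained within a factor $e^{\pm\varepsilon}$.
The same holds for $\kappa_{is}$, $\kappa_i^1$, $\kappa_i^0$, and $\kappa_{iX_i}/\pi_{iX_i}=\min(p_{iX_i}/\pi_{iX_i},2)$.
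Hence $\xi_i$ and $\kappa_i^1\kappa_i^0$ are obtained within a factor $e^{\pm2\varepsilon}$.
For $\varepsilon\le1/2$, their absolute errors are at most $8\varepsilon$ and $\varepsilon$, respectively.
Taking $\varepsilon=\eta/(8n)$ proves the proposition.
\qed

\end{document}
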